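# A telescoping proof of Haglund's formula for the q-hit numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haglund proved that his statistic mat generates the Garsia–Remmel q-hit numbers of every Ferrers board. We give a short proof from the definitions. Expanding the sum over rook placements along the first column gives n terms, and they are the n terms of a telescoping sum. The same computation proves Dworkin's companion theorem.

## 1. The theorem

Squares of the $n\times n$ grid have matrix coordinates. A *Ferrers board* $B$ is a set of squares that contains every square above or to the right of any of its squares. A *placement* is a set of rooks, no two in the same row or column.

Let $q$ be an indeterminate. For integers $m$ and $k\ge 0$, put

$$[m]=\frac{1-q^m}{1-q},\qquad [k]!=[1][2]\cdots[k],\qquad {m\brack k}=\frac{[m][m-1]\cdots[m-k+1]}{[k]!}.$$

For a placement $C$ on $B$, let $\operatorname{inv}(C)$ count the squares of $B$ that contain no rook, are not above a rook, and are not to the right of a rook. Let $R_k(B)=\sum_C q^{\operatorname{inv}(C)}$, summed over placements of $k$ rooks on $B$. The *q-hit numbers* $T_k(B)$ of Garsia and Remmel [GR] are defined by

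$$\sum_{k=0}^n T_k(B)\,x^k=\sum_{k=0}^n R_{n-k}(B)\,[k]!\prod_{i=k+1}^n(x-q^i).\tag{1}$$

(This is equation (3) of [H], whose arXiv text misprints $x-q^i$ as $x^k-q^i$.)

A *full placement* $C$ has $n$ rooks on the grid. Let $h(C)$ be the number of them on $B$. Call a square of the grid *crossed* if at least one of the following holds:

- it contains a rook or is to the right of a rook;
- it is above a rook and is on $B$;
- it is below a rook that is off $B$.

Let $\operatorname{cross}(C)$ be the number of crossed squares, and put

$$\operatorname{mat}(C)=n\,(n-h(C))+|B|-\operatorname{cross}(C).$$

**Theorem (Haglund [H, Theorem 2]).** *For every Ferrers board $B$ in the $n\times n$ grid and every $0\le k\le n$,*

$$T_k(B)=\sum_{C\text{ full},\ h(C)=k}q^{\operatorname{mat}(C)}.$$

## 2. Earlier work and what is new

Garsia and Remmel [GR] proved that $T_k(B)\in\mathbb N[q]$ and asked for an explicit statistic. Dworkin and Haglund found different answers independently.

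- Haglund [H] counts matrices over $\mathbb F_q$ using an elimination procedure and a weighted row-replacement procedure. He then shows that the unwanted terms cancel in an alternating q-binomial sum.
- Dworkin [D] generalizes a recurrence of Riordan and shows that his statistic $\xi$ satisfies it. Passing from his theorem to Haglund's amounts to proving that $T_k(B)$ is palindromic (see Section 5).

Haglund and Remmel [HR] later treated both statistics; see also the notes [BCHR]. Colmenarejo, Morales and Panova [CMP] prove a variant for rectangular grids by reducing it to the known square case. Other statistics for the same numbers appear in [HOY, §6] and [LZ].

**What is new** is the proof in Section 4. It matches the first-column expansion term by term with the finite difference of a product, telescoped in a cyclic order of the rows. It uses no finite fields, infinite series, q-binomial theorem, enlarged boards, column permutations or palindromicity. The only q-identities needed are $[a+b]=[a]+q^a[b]$ and its immediate consequences, the q-Pascal rules for $k\ge1$:

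$${m+1\brack k}-{m\brack k}=q^{m+1-k}{m\brack k-1},\tag{2}$$

$${m+1\brack k}-q^k{m\brack k}={m\brack k-1}.\tag{3}$$

The lemma in Section 3 is classical. It is due to Garsia and Remmel [GR], extending the factorization theorem of [GJW], and I reprove it so that nothing is quoted. Related sums over boards with a row or column deleted occur in [CMP, §3.1], for another purpose.

My detailed comparison is with the proof in [H]; I have not compared line by line with [D], [HR] or [BCHR]. A 2008 seminar abstract [S] announces a simpler bijective proof of the Dworkin–Haglund result, but gives no argument to compare with.

## 3. The classical product formula

Let $\rho_i$ be the number of squares of $B$ in row $i$. For integers $y\ge0$, put

$$d_i=\rho_i+i-n,\qquad P_B(y)=\prod_{i=1}^n[y+d_i].$$

**Lemma.**

$$P_B(y)=\sum_{k=0}^nR_{n-k}(B)\,[k]!\,{y\brack k}=\sum_{k=0}^nT_k(B){y+k\brack n}.\tag{4}$$

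*Proof.* Build a placement on $B$ row by row, from the bottom. Suppose that $k$ of the rows below row $i$ have no rook. The $n-i-k$ rooks already placed each lie below a square of $B$ in row $i$, so $a=d_i+k$ squares of that row remain available.

Placing a rook on one of these squares makes the row contribute $0,1,\dots,a-1$ to inv, according to its position. Placing no rook makes it contribute $a$. These alternatives correspond to the two terms of

$$[y+d_i]=[a]+q^a[y-k].$$

Expanding $P_B(y)$ in this way, a placement that ends with $k$ rookless rows gets weight $q^{\operatorname{inv}}[y][y-1]\cdots[y-k+1]$. This is the first equality.

For the second, let $x$ act as the shift $f(y)\mapsto f(y+1)$, and apply both sides of (1) to ${y\brack n}$. By (3), $x-q^i$ sends ${y\brack i}$ to ${y\brack i-1}$. Hence $\prod_{i=k+1}^n(x-q^i)$ sends ${y\brack n}$ to ${y\brack k}$. ∎

## 4. Proof of the theorem

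Put

$$F_B(y)=\sum_{C\text{ full}}q^{\operatorname{mat}(C)}{y+h(C)\brack n}.$$

The functions ${y+k\brack n}$, for $0\le k\le n$, are linearly independent: the $k$th vanishes for $0\le y<n-k$ and equals $1$ at $y=n-k$. By (4), it therefore suffices to prove $F_B=P_B$.

We use induction on $n$. For $n=0$ both functions equal $1$. For $n\ge1$ we show that they have the same value at $0$ and the same first difference.

Let $c$ be the height of the first column of $B$. Put $\varepsilon_r=1$ for $r\le c$ and $\varepsilon_r=0$ for $r>c$. Let $B_r$ be the Ferrers board in the $(n-1)\times(n-1)$ grid obtained by deleting column $1$ and row $r$. The top $c$ rows of $B$ have length $n$, so

$$d_r=r\quad\text{and}\quad B_r=B_1\qquad(1\le r\le c).\tag{5}$$

**The value at 0.** Only placements with all $n$ rooks on $B$ contribute to $F_B(0)$. For these, every crossed square lies on $B$, and $\operatorname{mat}=|B|-\operatorname{cross}=\operatorname{inv}$. Hence $F_B(0)=R_n(B)=P_B(0)$, by (4).

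**The difference of $F_B$.** Let $C$ have its first-column rook in row $r$, and write $h=h(C)$. Deleting column $1$ and row $r$ is a bijection from such $C$ to the full placements $C'$ for $B_r$, and $h=h(C')+\varepsilon_r$.

The deletion does not change which surviving squares are crossed. All $n$ squares of row $r$ are crossed. If $r\le c$, the other crossed squares of column $1$ are the $r-1$ above the rook. If $r>c$, they are the $c$ squares on $B$ and the $n-r$ below the rook. So the three terms of mat decrease by the following amounts.

| | $n(n-h)$ | $\lvert B\rvert$ | $\operatorname{cross}$ |
|---|---|---|---|
| $r\le c$ | $n-h$ | $n+c-1$ | $n+r-1$ |
| $r>c$ | $2n-1-h$ | $\rho_r+c$ | $2n+c-r$ |

Therefore

$$\operatorname{mat}(C)+h+1-n=\operatorname{mat}(C')+\begin{cases}c+1-r,& r\le c,\\ d_r,& r>c.\end{cases}$$

Applying (2) to each term of $F_B$ gives

$$F_B(y+1)-F_B(y)=\sum_{r\le c}q^{y+c+1-r}F_{B_r}(y+1)+\sum_{r>c}q^{y+d_r}F_{B_r}(y).$$

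Replace $r$ by $c+1-r$ in the first sum and use (5):

$$F_B(y+1)-F_B(y)=\sum_{r=1}^nq^{y+d_r}F_{B_r}(y+\varepsilon_r).\tag{6}$$

**The difference of $P_B$.** List the rows in the cyclic order $c+1,\dots,n,1,\dots,c$, and write $i\prec r$ if $i$ comes before $r$. Let $\chi(\cdot)$ be $1$ for a true statement and $0$ for a false one.

Row $i\ne r$ of $B$ becomes row $i-1+\chi(i<r)$ of $B_r$, with length $\rho_i-\varepsilon_i$. Its factor in $P_{B_r}(y+\varepsilon_r)$ is thus

$$[\,y+d_i+\varepsilon_r-\varepsilon_i+\chi(i<r)\,].$$

Now $\varepsilon_r-\varepsilon_i+\chi(i<r)=\chi(i\prec r)$. This is clear if $\varepsilon_i=\varepsilon_r$; both sides are $0$ if $i\le c<r$, and both are $1$ if $r\le c<i$. Hence

$$P_{B_r}(y+\varepsilon_r)=\prod_{i\prec r}[y+1+d_i]\;\prod_{i\succ r}[y+d_i].\tag{7}$$

Change $P_B(y)$ into $P_B(y+1)$ one factor at a time, in the order $\prec$. Since $[m+1]-[m]=q^m$, changing the factor of row $r$ adds $q^{y+d_r}$ times the product (7). So

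$$P_B(y+1)-P_B(y)=\sum_{r=1}^nq^{y+d_r}P_{B_r}(y+\varepsilon_r).\tag{8}$$

By induction, the right sides of (6) and (8) agree. Since $F_B(0)=P_B(0)$, we get $F_B(y)=P_B(y)$ for all $y\ge0$. This proves the theorem. ∎

## 5. Dworkin's theorem from the other Pascal rule

This section is not needed for the proof above.

For a full placement $C$, Dworkin's statistic $\xi(C)$ counts the squares that lie strictly to the left of the rook in their row and satisfy one of the following:

- the rook in their column is on $B$, and they are below it and on $B$;
- the rook in their column is off $B$, and they are below it or on $B$.

A *skyline board* is obtained by permuting the columns of a Ferrers board. Define inv, $R_k$ and $T_k$ for it by the same rules. The proofs of (4) and (7) use only that the board is closed upwards, so they remain valid. In particular, $T_k(B)$ depends only on the row lengths and is unchanged by permuting columns.

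**Corollary (Dworkin [D]).** *For every skyline board $B$,*

$$T_k(B)=\sum_{C\text{ full},\ h(C)=k}q^{\xi(C)}.$$

*Proof.* Define $G_B$ like $F_B$, with $\xi$ in place of mat. When all rooks are on $B$ we have $\xi=\operatorname{inv}$, so $G_B(0)=P_B(0)$.

If the first-column rook is in row $r$, then $\xi(C)=\xi(C')+w_r$, where $w_r=\#\{i:i\succ r\}$. Rule (3) gives

$$G_B(y+1)-q^nG_B(y)=\sum_{r=1}^nq^{w_r}G_{B_r}(y+\varepsilon_r).$$

Change $q^nP_B(y)=\prod_i\bigl(q[y+d_i]\bigr)$ into $P_B(y+1)$ one factor at a time, in the order $\prec$. Since $[m+1]-q[m]=1$, equation (7) shows that $P$ satisfies the same recurrence. Induction on $n$ and then on $y$ gives $G_B=P_B$. We conclude by (4) and linear independence. ∎

Thus the two statistics come from the same product (7), one for each q-Pascal rule.

**Remark.** Let $B$ be a Ferrers board. Compare how $n^2-\operatorname{cross}$ and $\binom n2-\xi$ decrease from $C$ to $C'$. For $r>c$, both decrease by $r-c-1$. For $r\le c$, they decrease by $n-r$ and $n-(c+1-r)$ respectively. By (5) and induction, they have the same distribution on placements with $h=k$.

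Equivalently, mat is equidistributed there with $N-\xi$, where $N=|B|+\binom n2-nk$. Given Dworkin's theorem, Haglund's is therefore equivalent to the palindromicity

$$T_k(B;q)=q^{N}\,T_k(B;q^{-1}),$$

which is proved separately in [D] and [H, Theorem 6]. Here it follows from the two theorems.

## References

[BCHR] F. Butler, M. Can, J. Haglund and J. B. Remmel, *Rook Theory Notes*, manuscript, mathweb.ucsd.edu/~remmel/files/Book.pdf.

[CMP] L. Colmenarejo, A. H. Morales and G. Panova, *Chromatic symmetric functions of Dyck paths and q-rook theory*, arXiv:2104.07599.

[D] M. Dworkin, *An interpretation for Garsia and Remmel's q-hit numbers*, J. Combin. Theory Ser. A 81 (1998), 149–175.

[GJW] J. R. Goldman, J. T. Joichi and D. E. White, *Rook theory I: Rook equivalence of Ferrers boards*, Proc. Amer. Math. Soc. 52 (1975), 485–492.

[GR] A. M. Garsia and J. B. Remmel, *Q-counting rook configurations and a formula of Frobenius*, J. Combin. Theory Ser. A 41 (1986), 246–275.

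[H] J. Haglund, *q-Rook polynomials and matrices over finite fields*, Adv. in Appl. Math. 20 (1998), 450–487; arXiv:math/9706219.

[HOY] J. Haglund, J. Oh and M. Yoo, *α-chromatic symmetric functions*, arXiv:2407.06965.

[HR] J. Haglund and J. B. Remmel, *Rook theory for perfect matchings*, Adv. in Appl. Math. 27 (2001), 438–481.

[LZ] T. X. Li and Y. Zheng, *Graphical descent–maj–inv distributions: classification and q-hit polynomials*, arXiv:2612.10295.

[S] Seminar abstract, University of Pennsylvania, 29 January 2008, math.upenn.edu/node/7438.
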